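\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Homeo}{\mathrm{Homeo}_{+}(I)}
\newcommand{\Diff}[1]{\mathrm{Diff}_{+}^{#1}(I)}
\newcommand{\Aff}{\mathrm{Aff}_{+}(\mathbb{R})}
\newcommand{\Fix}{\mathrm{Fix}}
\begin{document}

\begin{center} {\bf A TRICHOTOMY EXTENDING H\"OLDER'S THEOREM IN $\Diff{1}$} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract:} {\Small We show that a subgroup of $\Diff{1}$ acting minimally on $(0,1)$ is conjugate to an affine group, or preserves a lamination, or is dense in $\Homeo$. Nothing is assumed about fixed points, and the statement fails for bi-Lipschitz maps. In class $C^2$, an irreducible group whose nontrivial elements have finitely many fixed points is metabelian or dense. In class $C^0$, we give a short proof that a uniform bound on the number of fixed points forces a group to embed in $\Aff$. It is enough to bound the number of sign changes, as long as fixed points do not accumulate at $0$.}

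\vspace{1cm}

By H\"older's theorem, a group acting freely on the line is Abelian. By Solodov's theorem, a group of orientation preserving homeomorphisms of the line whose nontrivial elements fix at most one point embeds in $\Aff$ (see [FF]). Akhmedov [A1] allowed $N$ fixed points, for any $N$, and proved that such a subgroup of $\Diff{1+\epsilon}$ is solvable, and that such a subgroup of $\Diff{2}$ is metabelian. For homeomorphisms, Carnevale [C] obtained a semi-conjugacy to an affine group when $N=2$, and conjectured it for all $N$. The preprint [A3] treats the $C^1$ case, and its latest version also states the result for homeomorphisms and all $N$, deriving it from a non-discreteness theorem.

These results all assume a uniform bound on the number of fixed points. Our main theorem assumes nothing about fixed points, and describes what happens when the affine conclusion fails. A {\em lamination} is a family of open intervals with closures in $(0,1)$, any two of which are nested or disjoint, such that each compact subset of $(0,1)$ lies in one of them. Following [BMRT], a group preserving a lamination is called {\em laminar}.

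{\bf Theorem 0.1. (Main Theorem)} Let $\Gamma\leq \Diff{1}$ have no global fixed point in $(0,1)$. Then one of the following holds:

(i) $\Gamma$ is semi-conjugate to a subgroup of $\Aff$;

(ii) $\Gamma$ is laminar;

(iii) $\Gamma$ is semi-conjugate to a $C^0$-dense subgroup of $\Homeo$.

\noindent If $\Gamma$ acts minimally on $(0,1)$, then it is conjugate to a subgroup of $\Aff$, or laminar, or itself dense in $\Homeo$, and these three cases are mutually exclusive.

Case (ii) is needed, for instance, for infinite iterated wreath products with nested supports. The regularity cannot be lowered to bi-Lipschitz (Section 4).

When a uniform bound is available, no regularity is needed, and tangential fixed points away from $0$ need not be counted.

{\bf Theorem 0.2.} Let $\Gamma\leq\Homeo$ be such that no nontrivial element has fixed points in $(0,1)$ accumulating at $0$. Suppose that there are a number $N$ and a nontrivial normal subgroup $\Lambda$ (for example $\Gamma$ itself) such that $g(x)-x$ changes sign at most $N$ times for every $g\in\Lambda$. Then $\Gamma$ is isomorphic to a subgroup of $\Aff$. If $\Gamma$ has no global fixed point in $(0,1)$, it is semi-conjugate to such a subgroup. If it acts minimally, it is conjugate to one.

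This contains both theorems of [A1] and the orientation preserving case of Carnevale's conjecture. For a bounded number of fixed points the statement appears in [A3]. What is new in Theorem 0.2 is the weaker hypothesis and the proof, which is short and uses no non-discreteness.

In class $C^2$, finiteness without any bound gives a dichotomy.

{\bf Theorem 0.3.} Let $\Gamma\leq\Diff{2}$ be non-Abelian, with no global fixed point in $(0,1)$, and suppose that each nontrivial element has finitely many fixed points. Then $\Gamma$ is conjugate to a subgroup of $\Aff$ or is dense in $\Homeo$.

The lack of higher transitivity results is singled out in [A1, Remark 2.2] as the essential difficulty of the subject. Our theorems supply such results.

{\bf Corollary 0.4.} (a) A $3$-transitive subgroup of $\Diff{1}$ is dense in $\Homeo$, hence $k$-transitive for all $k$.

(b) A subgroup of $\Diff{\omega}$ with no global fixed point in $(0,1)$ is metabelian or dense in $\Homeo$.

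This answers Questions 4, 13 (for $k\geq 3$), 14, 15 and the second half of Question 16 in [A4].

The Main Theorem has two ingredients. The first is topological: in the absence of a lamination, a contracting action can send either of two points towards an end of the interval while keeping the other in a prescribed place. The second is the counting argument behind Akhmedov's weak Zassenhaus lemma [A2]. We run it near $0$ with words that simultaneously play ping-pong in the middle of the interval. This gives elements which are almost the identity to the left of a given point and very far from it to the right. The closest earlier results we know are the dichotomy of [BMRT] for groups containing compactly supported elements, the classification in [GM] of closed transitive circle groups containing a path, and Nakai's local density theorem for analytic germs [Na]. None of them is used here.

{\bf Basic Notations:} Throughout, $I=[0,1]$, density refers to the uniform metric, and $\Fix(g)$ is the set of fixed points of $g$ in $(0,1)$. A group $\Gamma\leq\Homeo$ is {\em irreducible} if it has no global fixed point in $(0,1)$. In that case every orbit in $(0,1)$ accumulates at both $0$ and $1$. The group is {\em minimal} if all these orbits are dense. It is {\em $k$-transitive} if for all points $z_1<\dots<z_k$ and nonempty open intervals $U_1<\dots<U_k$ in $(0,1)$, some $g\in\Gamma$ has $g(z_i)\in U_i$ for all $i$. By monotonicity, $\Gamma$ is dense exactly when it is $k$-transitive for all $k$.

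We say that $\Gamma$ is {\em semi-conjugate} to a group $\bar\Gamma$ acting on $(0,1)$ or on $\mathbb{R}$ if there are an epimorphism $g\mapsto\bar g$ and a proper non-decreasing map $\pi$ from $(0,1)$ to that space with $\pi g=\bar g\pi$. The number of {\em sign changes} $\sigma(g)$ is the supremum of those $m$ for which $g(x)-x$ takes nonzero values of alternating signs at $m+1$ successive points. Clearly $\sigma(g)\leq|\Fix(g)|$.

We use H\"older's theorem in the following form (see [N]). An Archimedean bi-ordered group is order isomorphic to a subgroup of $\mathbb{R}$. A subgroup of $\Homeo$ acting freely on $(0,1)$ is Archimedean for the pointwise order.

\vspace{1cm}

\begin{center} {\bf 1. Preliminary Results} \end{center}

In this section $\Gamma$ is a subgroup of $\Homeo$. The first two lemmas are known (see [N], [BMRT], [DKNP]), and we recall their proofs.

{\bf Lemma 1.1.} An irreducible group $\Gamma$ is laminar, or is semi-conjugate to a cyclic group of translations, or is semi-conjugate by a continuous surjection $\pi:(0,1)\to(0,1)$ to a minimal group $\bar\Gamma$. In the last case, if $\bar\Gamma$ is laminar then so is $\Gamma$.

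{\bf Proof.} Let $V_n$ be the union of the images of $(\frac1n,1-\frac1n)$ under $\Gamma$, for $n\geq3$. Suppose that no $V_n$ equals $(0,1)$. By irreducibility no $V_n$ contains an interval adjacent to $0$ or $1$. Hence the components of all the $V_n$ form an invariant lamination.

Otherwise some compact subset of $(0,1)$ meets every orbit. By Zorn's lemma there is then a minimal nonempty closed invariant set $M\subseteq(0,1)$, and it is either discrete or perfect. If $M$ is discrete, it is order isomorphic to $\mathbb{Z}$, which gives the second case. If $M$ is perfect, we collapse the closure of each component of $(0,1)\setminus M$ to a point. The last assertion follows by taking preimages under $\pi$. $\square$

Call $\Gamma$ {\em contracting} if every nonempty open interval can be mapped by $\Gamma$ over every compact subset of $(0,1)$.

{\bf Lemma 1.2.} A minimal group is contracting or commutes with some $\varphi\in\Homeo$ satisfying $\varphi(x)>x$ on $(0,1)$.

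{\bf Proof.} Suppose that no image of $(a,b)$ contains $[c,d]$, where all four points lie in $(0,1)$. Put
$$\varphi(x)=\sup\{g(b): g\in\Gamma,\ g(a)\leq x\}.$$
If $u\in\Gamma$ and $u(x)<c$, then $\varphi(x)\leq u^{-1}(d)<1$. The map $\varphi$ is non-decreasing and commutes with $\Gamma$. Also $\varphi(x)>x$, because some image of $(a,b)$ contains $x$. The set where $\varphi$ is locally constant is open, invariant and not all of $(0,1)$, so it is empty. The image of $\varphi$ is invariant, so it is dense. Thus $\varphi$ is a homeomorphism. $\square$

The next proposition is the first ingredient of the Main Theorem.

{\bf Proposition 1.3.} Let $\Gamma$ be minimal, contracting and not laminar. Let $0<a<b<1$, let $\delta\in(0,1)$, and let $U\subseteq(0,1)$ be nonempty and open. Then there are $g,h\in\Gamma$ with
$$g(a)\in U,\quad g(b)>1-\delta,\qquad\text{and}\qquad h(a)<\delta,\quad h(b)\in U.$$

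{\bf Proof.} By symmetry it suffices to find $g$. Assuming that there is none, we construct an invariant lamination.

Let $\mathcal{A}$ be the set of images of $[a,b]$ under $\Gamma$. Any compact set $K\subset(0,1)$ is covered by finitely many images $u_i(U)$. So a member of $\mathcal{A}$ whose left endpoint lies in $K$ has right endpoint at most $\max_i u_i(1-\delta)<1$.

For a compact interval $E=[x,y]\subset(0,1)$ put $T(E)=[x,y']$, where $y'<1$ is the supremum of $y$ and of the right endpoints of the members of $\mathcal{A}$ whose left endpoint lies in $E$. The operation $T$ preserves inclusions and commutes with $\Gamma$. Moreover $T(E\cup E')=T(E)\cup T(E')$ whenever $E$ meets $E'$. Writing $r_n(E)=\max T^n(E)$, we get
\begin{equation}
r_n(E\cup E')=\max\{r_n(E),r_n(E')\}\qquad\text{if } E\cap E'\neq\emptyset. \tag{1}
\end{equation}
Fix a non-principal ultrafilter on $\mathbb{N}$, and write $E\preceq E'$ if the set of $n$ with $r_n(E)\leq r_n(E')$ belongs to it. This is a $\Gamma$-invariant total preorder. For non-degenerate $E$, let $D(E)$ be the interior of the union of all compact intervals $E'\supseteq E$ with $E'\preceq E$. The sets $D(E)$ are open intervals, they are permuted by $\Gamma$, and $D(E)$ contains the interior of $E$.

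{\em They are nested or disjoint.} Suppose that $D(E_1)$ meets $D(E_2)$ and that $E_1\preceq E_2$. Choose intersecting intervals $E_1',E_2'$ with $E_i'\supseteq E_i$ and $E_i'\preceq E_i$. Let $E_1''\supseteq E_1$ be any interval with $E_1''\preceq E_1$. The interval $E_1''\cup E_1'\cup E_2'$ contains $E_2$, and by (1) it is $\preceq E_2$. Hence $D(E_1)\subseteq D(E_2)$.

{\em Their closures lie in $(0,1)$.} Let $E=[x,y]$. If $r_{n+1}(E)=r_n(E)$ then $T^{n+1}(E)=T^n(E)$. So the sequence $r_n(E)$ is strictly increasing or eventually constant. Choose $z<1$ greater than $r_2(E)$ in the first case, and greater than the eventual value in the second. In both cases $F=[x,z]$ satisfies
$$r_n(F)>r_{n+1}(E)\qquad\text{for all } n.$$
Since $\Gamma$ is contracting, some $[a',b']\in\mathcal{A}$ contains $F$. Let $E'\supseteq E$. If $z\in E'$, then $E'\supseteq F$, so $r_n(E')>r_n(E)$ for all $n$. If $a'\in E'$, then $T(E')\supseteq F$, so $r_{n+1}(E')>r_{n+1}(E)$ for all $n$. In neither case is $E'\preceq E$. Therefore $D(E)\subseteq(a',z)$.

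So the intervals $D(E)$ form an invariant lamination, a contradiction. $\square$

We will prove density through the following criterion.

{\bf Lemma 1.4.} Let $\Gamma$ be minimal, and suppose that

\noindent (D) \ for all $0<a<b<c<d<1$ and $\epsilon>0$, there is $g\in\Gamma$ with $|g(x)-x|<\epsilon$ on $[a,b]$ and $g(c)>d$.

\noindent Then $\Gamma$ is dense.

{\bf Proof.} We prove $k$-transitivity by induction, the case $k=1$ being minimality. Given $z_1<\dots<z_k$ and $U_1<\dots<U_k$, we may assume that $z_i\in U_i$ for $i<k$. Fix $b<c$ in $U_k$. By (D) we can push $z_k$ far to the right while keeping each of the other $z_i$ in $U_i$. So we may also assume that $z_k>c$.

Now apply (D) with $a<z_1$, with these $b$ and $c$, with $d=z_k$, and with $\epsilon$ small. We get $g(b)<z_k<g(c)$, so $g^{-1}(z_k)\in U_k$. For $i<k$ the point $g^{-1}(z_i)$ is within $\epsilon$ of $z_i$, so it lies in $U_i$. $\square$

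{\bf Lemma 1.5.} Let $\Gamma$ be minimal, contracting and not laminar, and suppose that some nontrivial element has at least two fixed points. Then $\Gamma$ is dense, or

\noindent (E) \ for all $0<b<c<d<1$, all $\delta>0$ and every nonempty open $U\subseteq(0,1)$, there is $\gamma\in\Gamma$ with $\gamma(b)<\delta$ and $\gamma([c,d])\subset U$.

{\bf Proof.} Let $g$ be such an element. Suppose first that $\Fix(g)$ is an interval. After reversing the orientation of $I$ and inverting $g$ if necessary, $g$ is the identity on some $[p,q]$ with $0<p<q<1$, and $g(x)>x$ on $(q,1)$. Given $a<b<c<d$, Proposition 1.3 provides $u\in\Gamma$ with $u(p)<a$ and $u(q)\in(b,c)$. For large $n$, the element $ug^nu^{-1}$ is the identity on $[a,b]$ and sends $c$ beyond $d$. So $\Gamma$ is dense by Lemma 1.4.

Otherwise $(0,1)\setminus\Fix(g)$ has a component $(p,q)$ with $0<p<q<1$, and we may assume that $g(x)>x$ on it. By Proposition 1.3 there are $u,v\in\Gamma$ with
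$$v(p)\in(b,c),\quad v(q)>d,\qquad u(p)<\delta,\quad u(q)\in U.$$
Put $\gamma=ug^nv^{-1}$. Since $v^{-1}(b)<p$, we have $\gamma(b)<u(p)<\delta$. Since $v^{-1}([c,d])$ is a compact subset of $(p,q)$, we have $\gamma([c,d])\subset U$ for large $n$. $\square$

\vspace{1cm}

\begin{center} {\bf 2. Solvability of groups with few sign changes} \end{center}

In this section $\Gamma\leq\Homeo$ is a group in which $\Fix(g)$ does not accumulate at $0$ for any $g\neq1$. As in [A1], we bi-order $\Gamma$ by setting $g<f$ if $g(x)<f(x)$ for all small $x>0$. For positive $f$ we write $g\ll f$ if $g^n<f$ for all $n\in\mathbb{Z}$. The elements $g\ll f$ form a convex subgroup.

It is observed in [FF] and [A1] that if $h\ll f$, then multiplying $f$ by a large power of $h$ can create a fixed point. Chains for $\ll$ are studied in [A5]. Our point is that the observation can be iterated along a chain, gaining one sign change at each step and losing none.

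{\bf Lemma 2.1.} If $f_0\ll f_1\ll\dots\ll f_m$ are positive elements of $\Gamma$, then the group they generate contains an element $g$ with $\sigma(g)\geq m$.

{\bf Proof.} Put $F=f_m$. Choose $\delta\in(0,1)$ such that $x<f_i(x)\leq F(x)$ on $(0,\delta]$ for all $i$. Then
$$F^{-1}(x)\leq f_i^{\pm1}(x)\leq F(x)\qquad\text{on }(0,\delta].$$
For $0<x\leq F^{-2m}(\delta)$ and $0\leq r\leq 2m$, let $W_r(x)=[F^{-r}(x),F^r(x)]$. This interval lies in $(0,\delta]$.

For $j=0,\dots,m$ we construct $g_j\in\langle f_0,\dots,f_j\rangle$ and points $x_0>\dots>x_j$ such that, for each $i\leq j$,
$$g_j(y)-y\ \text{ has sign } (-1)^i \text{ for all } y\in W_{2(m-j)}(x_i).$$
The element $g_m$ then proves the lemma. Start with $g_0=f_0$ and $x_0=F^{-2m}(\delta)$.

Suppose that $g_j$ is constructed for some $j<m$, and let $r=2(m-j)$. The map $g_j$ has no fixed point in the compact intervals $W_r(x_i)$. So for $n$ large, $g_j^n$ sends $W_r(x_i)$ to the right of $F^r(x_i)$ when $i$ is even, and to the left of $F^{-r}(x_i)$ when $i$ is odd. Fix such an $n$, put $e=(-1)^{j+1}$, and let
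$$g_{j+1}=f_{j+1}^{\,e}\,g_j^n.$$
For $y\in W_{r-2}(x_i)$ we obtain
$$g_{j+1}(y)\geq F^{r-1}(x_i)>y\quad (i\text{ even}),\qquad g_{j+1}(y)\leq F^{1-r}(x_i)<y\quad (i\text{ odd}).$$
Finally $g_j\ll f_{j+1}$, so $g_{j+1}(y)-y$ has sign $e$ for all small $y>0$. Any sufficiently small $x_{j+1}$ completes the step. $\square$

The following lemma is essentially due to Plante [P].

{\bf Lemma 2.2.} If $\Gamma$ is irreducible and has a nontrivial Abelian normal subgroup $A$, then $\Gamma$ is semi-conjugate to a subgroup of $\Aff$, and the map $g\mapsto\bar g$ is injective. If $\Gamma$ is minimal, the semi-conjugacy is a conjugacy.

{\bf Proof.} Suppose that some $a\in A\setminus\{1\}$ has a fixed point. Its smallest fixed point is fixed by $A$, so it is the smallest global fixed point of $A$. It is then fixed by $\Gamma$, which is impossible. Thus $A$ acts freely.

If $A$ is cyclic, then $\Gamma$ commutes with its positive generator. An element of $\Gamma$ with a fixed point then has fixed points accumulating at $0$, and is trivial. So $\Gamma$ acts freely, hence is Abelian, and we may replace $A$ by $\Gamma$. If $\Gamma$ itself is cyclic, it is conjugate to the group of integer translations.

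We may therefore assume that there is an order preserving embedding $\tau:A\to\mathbb{R}$ with dense image. Fix $x_0\in(0,1)$ and put
$$\pi(x)=\sup\{\tau(a): a\in A,\ a(x_0)\leq x\}.$$
Then $\pi$ is non-decreasing and $\pi(a(x))=\pi(x)+\tau(a)$. Hence $\pi$ is a continuous proper map onto $\mathbb{R}$.

Conjugation by $g\in\Gamma$ is an order automorphism of $A$, so $\tau(gag^{-1})=\lambda\tau(a)$ for some $\lambda=\lambda(g)>0$. If $\tau(a)<\pi(y)-\pi(x)$, then $a(x)<y$. Applying $g$, we get $\pi(g(x))+\lambda\tau(a)\leq\pi(g(y))$. Since $\tau(A)$ is dense,
$$\pi(g(y))-\pi(g(x))\geq\lambda\,(\pi(y)-\pi(x)).$$
Exchanging $x$ and $y$ gives equality. Thus $\pi g=\bar g\pi$ with $\bar g$ affine.

If $\bar g=1$, then $g$ fixes the endpoints of every fiber of $\pi$. These accumulate at $0$, so $g=1$. If $\Gamma$ is minimal, the invariant open set where $\pi$ is locally constant is empty, so $\pi$ is a homeomorphism. $\square$

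{\bf Proof of Theorem 0.2.} Let $p$ be the smallest global fixed point of $\Gamma$ in $(0,1]$. The restriction of $\Gamma$ to $[0,p]$ is faithful and satisfies the hypotheses, so we may assume that $\Gamma$ is irreducible.

By Lemma 2.1, a chain $f_0\ll f_1\ll\cdots$ of positive elements of $\Lambda$ has at most $N+1$ terms. So the convex subgroups of $\Lambda$ form a finite chain $1=\Lambda_0<\dots<\Lambda_r=\Lambda$. Conjugation preserves this chain, so each $\Lambda_i$ is normal in $\Gamma$. The group $\Lambda_1$ is Archimedean, hence Abelian, and Lemma 2.2 applies with $A=\Lambda_1$. $\square$

\vspace{1cm}

\begin{center} {\bf 3. Proof of the Main Theorem} \end{center}

Differentiability enters only through the next two lemmas, and only near $0$. The first is a version of the counting argument in [A2] and [A3]. It is important that $\delta$ does not depend on the points $x_i$.

{\bf Lemma 3.1.} Let $\alpha,\beta\in\Diff{1}$, and suppose that there are arbitrarily small $t>0$ with $\alpha(t)\leq t$ and $\beta(t)\leq t$. For each $k\geq2$ there is $\delta\in(0,1)$ with the following property. For any $0<x_0<\dots<x_k\leq\delta$, there are distinct positive words $w_1,w_2$ in $\alpha,\beta$, of the same length, such that
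$$(w_1^{-1}w_2)^{\pm1}(x_i)\in(x_{i-1},x_{i+1})\qquad\text{for } 0<i<k.$$

{\bf Proof.} Take $\theta>1$ with $\theta^{2(k+1)}<2$. Choose $\delta$ so that $\alpha$ and $\beta$ map $[0,\delta]$ into itself, and so that $\alpha'(x)/\alpha'(0)$ and $\beta'(x)/\beta'(0)$ lie in $[\theta^{-1},\theta]$ for $x\in[0,\delta]$. Let $\rho=\min_i(x_{i+1}-x_i)$.

Among the positive words of length $n$, at least $2^n/(n+1)$ contain $\alpha$ the same number of times. These words $w$ have a common derivative $\lambda$ at $0$, and $\lambda\theta^{-n}\leq w'\leq\lambda\theta^n$ on $[0,\delta]$. Therefore
$$w(x_i)\in[0,\lambda\theta^n],\qquad w(x_{i+1})-w(x_i)\geq\lambda\theta^{-n}\rho.$$
Cut $[0,\lambda\theta^n]$ into at most $\theta^{2n}/\rho+1$ intervals, each shorter than $\lambda\theta^{-n}\rho$. For large $n$,
$$(\theta^{2n}/\rho+1)^{k+1}<2^n/(n+1).$$
So there are two distinct words such that, for every $i$, the points $w_1(x_i)$ and $w_2(x_i)$ lie in the same small interval. Then $w_1(x_{i-1})<w_2(x_i)<w_1(x_{i+1})$ for $0<i<k$, and the same holds with $w_1$ and $w_2$ exchanged. $\square$

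We say that two maps {\em play ping-pong} on a compact interval $L$ if they send $L$ to disjoint subintervals of $L$. In that case distinct positive words of the same length send $L$ to disjoint intervals.

{\bf Lemma 3.2.} Let $\Gamma\leq\Diff{1}$ be semi-conjugate to a minimal group $\bar\Gamma$ by a continuous surjection $\pi$. Then $\bar\Gamma$ is contracting or acts freely.

{\bf Proof.} Suppose that neither holds. Let $\varphi$ be given by Lemma 1.2, and let $\bar g\neq1$ have a fixed point. Since $\Fix(\bar g)$ is $\varphi$-invariant, its complement has a component $(p,q)$ with $0<p<q<1$. We may assume that $\bar g(x)>x$ on $(p,q)$.

Choose $u\in\Gamma$ with $\bar u(q)\in(p,q)$, and a point $c\in(p,\bar u(q))$. For large $n$, put $\alpha=g^n$ and $\beta=ug^n$. Then $\bar\alpha,\bar\beta$ play ping-pong on $L=[c,q]$, and hence on every $\varphi^{-j}(L)$. So $\alpha,\beta$ play ping-pong on the intervals $L_j=\pi^{-1}(\varphi^{-j}(L))$, which converge to $0$.

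Both maps have a fixed point in each $L_j$, so $\alpha'(0)=\beta'(0)=1$. But then $|\alpha(L_j)|+|\beta(L_j)|>|L_j|$ for large $j$, a contradiction. $\square$

{\bf Proof of Theorem 0.1.} By Lemma 1.1 we may assume that $\Gamma$ is semi-conjugate to a minimal group $\bar\Gamma$ by a continuous surjection $\pi$. If $\Gamma$ is minimal we take $\pi$ to be the identity. It suffices to show that $\bar\Gamma$ is dense, assuming that it is neither laminar nor conjugate to a subgroup of $\Aff$.

By Theorem 0.2 with $N=1$, some nontrivial element of $\bar\Gamma$ has at least two fixed points. By Lemma 3.2, $\bar\Gamma$ is contracting. By Lemma 1.5 we may assume that $\bar\Gamma$ satisfies (E). We will deduce (D).

{\em Step 1: a ping-pong pair to which Lemma 3.1 applies.} Put $L^-=[\frac14,\frac12]$ and $L^+=[\frac12,\frac34]$. Choose three disjoint open intervals $(b_i,c_i)\subset L^-$ and three disjoint open intervals $U_i\subset L^+$. By (E) there are $\gamma_1,\gamma_2,\gamma_3\in\Gamma$ with $\bar\gamma_i(b_i)<\frac14$ and $\bar\gamma_i([c_i,\frac34])\subset U_i$. It follows that
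$$\bar\gamma_i(L^+)\subset U_i,\qquad \bar\gamma_i^{-1}(L^-)\subset(b_i,c_i).$$
Thus any two of the $\bar\gamma_i$ play ping-pong on $L^+$, and any two of their inverses play ping-pong on $L^-$.

For each $t\in(0,1)$ and each $i$, either $\gamma_i(t)\leq t$ or $\gamma_i^{-1}(t)\leq t$. Two of the three indices satisfy the same alternative. Along some sequence $t\to0$, the two indices and the alternative do not change. We obtain $\alpha,\beta\in\Gamma$ which satisfy the hypothesis of Lemma 3.1, and such that $\bar\alpha,\bar\beta$ play ping-pong on an interval $L\in\{L^-,L^+\}$.

{\em Step 2: property (D).} Let $0<a<b<c<d<1$ and $\epsilon>0$. Choose points $0<t_0<t_1<\dots<t_k<c$ with $t_1=a$, $t_{k-1}=b$ and $t_{i+1}-t_i<\epsilon/2$ for all $i$. Let $\delta$ be given by Lemma 3.1 for this $k$. By (E) there is $u\in\Gamma$ with
$$\bar u(t_k)<\pi(\delta),\qquad \bar u([c,d])\subset L.$$
Pick $x_i\in\pi^{-1}(\bar u(t_i))$, so that $x_0<\dots<x_k<\delta$. Let $w_1,w_2$ be the words given by Lemma 3.1, and put
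$$h=u^{-1}w_1^{-1}w_2u.$$

Applying $\pi$ to the conclusion of that lemma gives $\bar h^{\pm1}(t_i)\in[t_{i-1},t_{i+1}]$ for $0<i<k$. By monotonicity, $|\bar h^{\pm1}(x)-x|<\epsilon$ on $[a,b]$.

On the other hand, $\bar w_1(L)$ and $\bar w_2(L)$ are disjoint, so $\bar h([c,d])$ is disjoint from $[c,d]$. Hence $\bar h(c)>d$ or $\bar h^{-1}(c)>d$. This proves (D), and $\bar\Gamma$ is dense by Lemma 1.4.

It remains to see that the three cases are exclusive for minimal groups. A minimal subgroup of $\Aff$ contains arbitrarily small nontrivial translations, so it is not laminar. It preserves ratios of lengths, so it is not $3$-transitive. Finally, a $2$-transitive group is not laminar. $\square$

\bigskip

{\bf Proof of Theorem 0.3.} By Theorem 0.1 it suffices to show that $\Gamma$ is minimal and not laminar. We use the order of Section 2 and a standard distortion estimate.

Since $\Gamma$ is not Abelian, the order is not Archimedean, so there are positive elements $h\ll f$. Let $p$ be the smallest fixed point of $f$ in $(0,1]$. From $h\ll f$ we get $h'(0)=1$. So for each fixed $k$ and all small $y>0$,
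$$f(y)-y>h^k(y)-y=\sum_{i=0}^{k-1}\bigl(h^i(h(y))-h^i(y)\bigr)\geq\frac k2\,(h(y)-y).$$
Thus $(h(y)-y)/(f(y)-y)\to0$ as $y\to0$.

Let $g_n=f^nhf^{-n}$ and $x\in(0,p)$. The intervals $f^{-j}([x,f(x)])$ have disjoint interiors. Hence the ratio of any two values of $(f^{-n})'$ on $[x,f(x)]$ is at most $e^V$, where $V$ is the total variation of $\log f'$. With $y_n=f^{-n}(x)$, we get for large $n$
$$0<\frac{g_n(x)-x}{f(x)-x}\leq e^V\,\frac{h(y_n)-y_n}{f(y_n)-y_n}\longrightarrow0.$$

Now let $0<a<b<1$. By irreducibility some image $(a',b')$ of $(a,b)$ has $b'<p$. For large $n$ we then have $a'<g_n(a')<b'<g_n(b')$. So $(a,b)$ is neither a member of an invariant lamination nor a complementary component of a closed invariant set. A nonempty closed invariant subset of $(0,1)$ accumulates at both ends, so it must be all of $(0,1)$. Thus $\Gamma$ is minimal and not laminar. $\square$

{\bf Proof of Corollary 0.4.} A $3$-transitive group is minimal, is not laminar, and is not conjugate to an affine group, so (a) follows from Theorem 0.1. A nontrivial analytic diffeomorphism of $I$ has finitely many fixed points, so (b) follows from Theorem 0.3. $\square$

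{\bf Remark 3.3.} Question 4 of [A4] concerns the group generated by $\frac12x+\frac12x^2$ and $\frac13x+\frac23x^2$. These maps do not commute and have no fixed point in $(0,1)$, whereas affine maps without fixed points commute. By Theorem 0.3 the group is dense.

{\bf Remark 3.4.} We have not proved Theorem 0.3 in class $C^1$ or $C^{1+\epsilon}$. By Theorem 0.1, it would be enough to show that the groups in question are minimal and not laminar. Related local transitivity results are discussed in [A6].

\vspace{1cm}

\begin{center} {\bf 4. Sharpness of the regularity} \end{center}

For homeomorphisms, lifts of circle actions already violate the trichotomy. The following example shows that adding them as a fourth case does not repair it.

{\bf Proposition 4.1.} There is a group generated by two bi-Lipschitz homeomorphisms of $I$ which is minimal and contracting, but is not laminar, not dense, and not conjugate to a subgroup of $\Aff$.

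{\bf Proof.} We work on $\mathbb{R}$. For each $k\in\mathbb{Z}$, let $f$ map $[3k,3k+1]$ affinely onto $[6k+2,6k+7]$, and $[3k+1,3k+3]$ affinely onto $[6k+7,6k+8]$. Put $g(x)=f(x-2)+9$ and $\Gamma=\langle f,g\rangle$. Both generators are bi-Lipschitz and differ from $2x$ by a bounded function. So they become bi-Lipschitz on $I$ in the coordinate $\frac12+\frac{x}{2(1+|x|)}$.

Call $[n,n+1]$, for $n\in\mathbb{Z}$, a {\em tile}. Give it type $f$ if $n\equiv0,3$, type $g$ if $n\equiv2,5$, type $f^{-1}$ if $n\equiv1$, and type $g^{-1}$ if $n\equiv4\pmod 6$. Each $s\in\{f^{\pm1},g^{\pm1}\}$ has the following two properties.

(a) It maps every tile of type $s$ affinely, with slope at least $2$, onto a union of tiles.

(b) It maps every other tile affinely, with slope at most $\frac12$, into a tile of type $s^{-1}$.

The tiles $[0,1]$ and $[2,3]$ have different types. By (b), every nonempty reduced word maps at least one of them to an interval of length at most $\frac12$. Hence $\Gamma$ is discrete in the compact-open topology. In particular it is not dense.

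Next we show that $\Gamma$ is contracting. Take any open interval. By (a), we can expand it until it contains an integer, and hence an interval $[n,n+\eta]$. Expanding further keeps the left endpoint an integer, so some image contains a tile. By (a), a tile of type $f^{-1}$ or $g^{-1}$ can be mapped over a tile of type $g$ or $f$. A tile of type $f$ or $g$ can be mapped onto an interval of length $5$. Since $f(x+3)=f(x)+6$, powers of $f$ then give arbitrarily long intervals.

The element $t=f^{-1}g$ satisfies $t(x+3)=t(x)+3$. It also satisfies $t(x)>x$, because $f(x)-f(x-2)<6$. So any given compact set is covered by the image of a sufficiently long interval under some power of $t$. Thus $\Gamma$ is contracting, and hence minimal.

A long interval and its image under $t$ are neither nested nor disjoint, so $\Gamma$ is not laminar. Finally, a minimal affine group is not discrete, so $\Gamma$ is not conjugate to one. $\square$

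\vspace{1cm}

{\bf References}

[A1] A. Akhmedov, Extension of H\"older's theorem in $\Diff{1+\epsilon}$. {\em Ergodic Theory Dynam. Systems} {\bf 36} (2016). arXiv:1308.0250.

[A2] A. Akhmedov, A weak Zassenhaus lemma for discrete subgroups of Diff$(I)$. {\em Algebr. Geom. Topol.} {\bf 14} (2014). arXiv:1211.1086.

[A3] A. Akhmedov, On groups of homeomorphisms of the interval with finitely many fixed points. arXiv:1503.03850.

[A4] A. Akhmedov, Questions and remarks on discrete and dense subgroups of Diff$(I)$. arXiv:1311.6782.

[A5] A. Akhmedov, On the height of subgroups of Homeo$(I)$. arXiv:1403.2634.

[A6] A. Akhmedov, On groups of diffeomorphisms of the interval with finitely many fixed points. arXiv:1503.03852.

[BMRT] J. Brum, N. Matte Bon, C. Rivas, M. Triestino, Locally moving groups and laminar actions on the line. arXiv:2104.14678.

[C] J. Carnevale, Groups acting on the line with at most 2 fixed points: an extension of Solodov's theorem. {\em C. R. Math.} {\bf 363} (2025), 951--958.

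[DKNP] B. Deroin, V. Kleptsyn, A. Navas, K. Parwani, Symmetric random walks on $\mathrm{Homeo}^+(\mathbb{R})$. {\em Ann. Probab.} {\bf 41} (2013), 2066--2089.

[FF] B. Farb, J. Franks, Groups of homeomorphisms of one-manifolds II: Extensions of H\"older's theorem. {\em Trans. Amer. Math. Soc.} {\bf 355} (2003), 4385--4396.

[GM] J. Giblin, V. Markovic, Classification of continuously transitive circle groups. {\em Geom. Topol.} {\bf 10} (2006), 1319--1346.

[Na] I. Nakai, Separatrices for non solvable dynamics on $\mathbb{C},0$. {\em Ann. Inst. Fourier} {\bf 44} (1994), 569--599.

[N] A. Navas, {\em Groups of Circle Diffeomorphisms.} Chicago Lectures in Mathematics, 2011.

[P] J. F. Plante, Solvable groups acting on the line. {\em Trans. Amer. Math. Soc.} {\bf 278} (1983), 401--414.

\end{document}
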